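\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\g}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Polyatomic regularity: a short proof]{A Short Proof of the Regularity Theorems for the Space Homogeneous Polyatomic Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the three regularity theorems of Alonso and \v{C}oli\'c for the space homogeneous Boltzmann equation with continuous internal energy: smoothing by the gain operator, propagation of first-order derivatives, and decomposition of a solution into a smooth part and an exponentially decaying part. We work with the explicit integral kernel of the gain operator. Velocity smoothing reduces to a Fourier estimate for one fixed profile, and the other derivative bounds to one Schur test. Moment bounds are the only estimates taken from earlier work. The argument lowers the required weights. It also shows that velocity smoothing holds exactly when the polyatomic parameter satisfies $\alpha>-1/2$, which corrects the range originally stated.
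\end{abstract}

\maketitle

\section{Introduction}

The Boltzmann equation describes gases that are too dilute, or too far from equilibrium, for fluid mechanics to apply. Its mathematical theory is most complete for a single monatomic gas \cite{V}. Most gases met in practice are polyatomic, however, and their molecules exchange internal as well as kinetic energy when they collide.

For the space homogeneous polyatomic equation, existence, moment bounds and $L^p$ bounds were obtained in \cite{GP,ACG,AC-Lp,AC-rev}. Alonso and \v{C}oli\'c \cite{AC} then proved three regularity theorems, parallel to those of Mouhot and Villani \cite{MV} for a monatomic gas. Their proofs adapt the monatomic arguments and carry the parameters of the energy exchange through each step.

This paper gives shorter proofs, based on a feature that monatomic gases lack. A polyatomic collision has four free parameters, and the outgoing state of one molecule has four coordinates. The gain operator therefore has an integral kernel that is an explicit function, rather than a singular measure, and all estimates can be made on this function.

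We first recall the equation, the functional spaces, and the result that we take from earlier work. Section \ref{sec:main} states the theorems and compares our arguments with the known ones.

\subsection{The polyatomic Boltzmann equation with continuous internal energy}

In the model of \cite{BL,BDLP,DMS}, the state of a molecule is a pair $x=(v,I)\in X:=\R^3\times(0,\infty)$ of velocity and internal energy. We take the molecular mass equal to $1$, which amounts to rescaling $I$. Under angular cut-off, the distribution function $f(t,x)\ge0$ solves
\begin{equation}\label{BE}
\partial_t f=Q^+(f,f)-f\,\nu[f],\qquad f(0)=f_0.
\end{equation}
The gain operator $Q^+$ and the collision frequency $\nu$ are defined in Section \ref{sec:op}. They depend on a parameter $\alpha>-1$ that encodes the internal degrees of freedom, on an exponent $\g\in[0,2]$, and on a nonzero angular kernel $b\ge0$ supported in $[0,1]$.

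\subsection{Functional spaces}

For $k\in\R$ and $q\in\{1,2\}$ we write
\[
\la x\ra=\big(1+\tfrac12|v|^2+I\big)^{1/2},\qquad \|f\|_{L^q_k}=\|\la\cdot\ra^kf\|_{L^q(X)},\qquad \|b\|_{L^q}^q=2\pi\int_0^1b(\tau)^q\md\tau .
\]
We set $\|f\|_{\dot H^s_v}=\|(-\Delta_v)^{s/2}f\|_{L^2(X)}$, so that $\|f\|_{\dot H^1_v}=\|\nabla_vf\|_{L^2}$. Derivatives are weak derivatives. We denote by $\mF$ the Fourier transform in a velocity variable, and $\hat z=z/|z|$. In estimates for operators, $C$ depends only on $\alpha$, $\g$ and the exponents in the statement. In estimates for a solution it may also depend on $b$ and on the bounds available for that solution, but never on time.

\subsection{Known results on well-posedness and moments}

\begin{theorem}[{\cite[Theorems 6.2 and 7.2]{ACG}; see also \cite[Section 3]{AC-rev}}]\label{th:mom}
Let $\alpha>-1$, $\g\in(0,2]$ and $b\in L^1$. If $f_0\geq0$ is nonzero and has a finite moment of some order larger than $2$, then \eqref{BE} has a global nonnegative solution, which conserves mass, momentum and energy. For every $k>2$ and $t>0$ it satisfies
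\begin{equation}\label{mom}
\|f(t)\|_{L^1_k}\le C_k\big(1+t^{-(k-2)/\g}\big),\qquad \|f(t)\|_{L^1_k}\le\max\big\{e\|f_0\|_{L^1_k},C_k\big\},
\end{equation}
where $C_k$ depends on $f_0$ only through its mass and energy.
\end{theorem}

By a \emph{solution} we mean a nonnegative $f\in C([0,\infty);L^1)$, with $0\neq f_0\in L^1_2$, that satisfies \eqref{BE} integrated in time, conserves mass, momentum and energy, and obeys \eqref{mom} if $\g>0$. This includes the solutions considered in \cite{AC}. If $\g=0$, then \eqref{BE} is an ordinary differential equation in $L^1_2$, and its solution is given by Picard iteration. We do not use the $L^p$ theory of \cite{AC-Lp,AC-rev}.

\section{Presentation of the main results}\label{sec:main}

For a monatomic gas, the smoothing effect of $Q^+$ was discovered by Lions \cite{L} and derived from the Radon transform by Wennberg \cite{W}. Bouchut and Desvillettes \cite{BD} and Lu \cite{Lu} gave direct proofs in $L^2$, and sharp versions are due to Jiang \cite{J}. The first theorem is the polyatomic analogue, \cite[Theorem 4]{AC}.

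\begin{theorem}[Main result I: smoothing by the gain operator]\label{th:smooth}
Let $\g\in[0,2]$.

\noindent 1. (Velocity.) Let $\alpha>-1/2$, $b\in L^2$ and $k>\g+3/2$. For $f,g\in L^1_\g\cap L^2_k$,
\begin{equation}\label{smooth v}
\|Q^+(f,g)\|_{\dot H^1_v}\le C\|b\|_{L^2}\|f\|_{L^2_k}\|g\|_{L^2_k}.
\end{equation}
If $\alpha\ge0$, the same bound holds for the $\dot H^{3/2}_v$ norm, with any $k>\g+1$. If $-1<\alpha\le-1/2$, there is a bounded, compactly supported $f$ with $Q^+(f,f)\notin\dot H^1_v$.

\noindent 2. (Internal energy.) Let $\alpha>0$, $b\in L^1$, $\delta\ge0$, $\delta>1/2-\alpha$ and $k>\g+2\delta+1/2$. For $f,g\in L^2_k$,
\begin{equation}\label{smooth I}
\|I^\delta\partial_IQ^+(f,g)\|_{L^2}\le C\|b\|_{L^1}\|f\|_{L^2_k}\|g\|_{L^2_k}.
\end{equation}
\end{theorem}

In \cite{AC}, estimate \eqref{smooth v} is stated for $k>\g+2$ and all $\alpha>-1$, and its proof uses an auxiliary lemma that assumes $\alpha\ge0$. By Part 1, that statement is false for $\alpha\le-1/2$, and we prove it in the whole remaining range. This is the only place where our hypotheses are narrower than those of \cite{AC}.

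The proof in \cite{AC} takes the Fourier transform in both $v$ and $I$. It rescales one energy parameter, runs the argument of \cite{BD} for each value of it on a function built from $f$ and $g$, and estimates an oscillatory integral in the other energy parameter. We transform in $v$ only, and observe that the kernel of $Q^+$ consists of rotated and dilated copies of a single profile. We then apply two known devices to that profile: Bobylev's exchange of unit vectors \cite{Bob}, and the trace inequality on spheres that underlies \cite{BD}.

The next two theorems concern solutions, with $\alpha>0$. For them we fix
\[
\delta\in[0,\tfrac12]\ \text{ with }\ \delta>\tfrac12-\alpha,\qquad\text{and we let $D$ denote either }\ \nabla_v\ \text{ or }\ I^\delta\partial_I .
\]
This includes the value $\delta=\max\{\frac12-\alpha+\varepsilon,0\}$, with $\varepsilon>0$ small, used in \cite{AC}. We denote by $\mA>0$ any constant such that
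\begin{equation}\label{lower}
\nu[f(t)](x)\ge\mA\la x\ra^\g\qquad\text{for all }t\ge0,\ x\in X.
\end{equation}
Lemma \ref{lem:lower} shows that there is one.

\begin{theorem}[Main result II: propagation of regularity]\label{th:prop}
Let $\alpha>0$, $\g\in[0,2]$, $b\in L^1$ and $k>\g+3/2$. Let $f\in L^\infty([0,\infty);L^2_k)$ be a solution with $Df_0\in L^2$. Then
\[
\|Df(t)\|_{L^2}^2\le\max\big\{\|Df_0\|_{L^2}^2,\,C\big\}\qquad\text{for all }t\ge0,
\]
where $C$ depends only on $\alpha,\g,\delta,k,b,\mA$, $\|f_0\|_{L^1_2}$ and $\sup_t\|f(t)\|_{L^2_k}$.
\end{theorem}

This is \cite[Theorem 5]{AC}, where $k>\g+2$. As in \cite{AGT,AC}, we split $b$ into a square integrable part and a small part, and treat the small part by a commutator inequality. In \cite{AC} that inequality comes from a chain of changes of variables and a moving frame on the sphere. We obtain it by differentiating the kernel along rotations and dilations. We also make the energy estimate on a sequence of approximations, so the regularity of $f(t)$ is proved and not presupposed.

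The last theorem describes how singularities of the initial datum fade. Its monatomic versions are in \cite{MV,AGT}.

\begin{theorem}[Main result III: decomposition]\label{th:dec}
Let $\alpha>0$, $\g\in[0,2]$, $b\in L^2$ and $t_0\ge0$. Let $f$ be a solution with $f_0\in L^1_2\cap L^2$. For $t\ge t_0$, it is a sum $f=f_R+f_S$ of nonnegative functions with
\[
f_R(t)\le e^{-\mA(t-t_0)}f(t_0).
\]
Moreover,
\[
\sup_{t\ge t_0}\Big(\|f_S(t)\|_{\dot H^1_v}+\|I^\delta\partial_If_S(t)\|_{L^2}\Big)<\infty
\]
in each of the following cases:

\noindent (a) $t_0>0$;

\noindent (b) $t_0=0$ and $f_0\in L^1_k\cap L^2_k$ for some $k>\g+3/2$.

\noindent If $\g=0$, the additional assumption on $f_0$ in (b) can be dropped.
\end{theorem}

This is \cite[Theorem 6]{AC}, where (b) requires $L^1$ moments of order above $2\g+3$ and $L^2$ moments of order above $\g+2$. The decomposition is given by Duhamel's formula, as in \cite{MV,AC}. The $L^p$ theory invoked in \cite{AC} is replaced by the short Lemma \ref{lem:int}. The case $\g=0$ is included in the statement in \cite{AC}, but the generation and propagation results used there require $\g>0$. Appendix \ref{sec:maxwell} supplies the missing argument and is needed for nothing else.

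\section{The collision operator and its kernel form}\label{sec:op}

\subsection{Binary collisions and the collision operator}

For two states $x=(v,I)$ and $x_*=(v_*,I_*)$, put
\[
V=\frac{v+v_*}2,\qquad p=\frac{v-v_*}2,\qquad E=|p|^2+I+I_* .
\]
Given $\sigma\in\Sp$ and $r,R\in[0,1]$, the Borgnakke--Larsen rule produces the states $x'$, $x_*'$ with
\[
v'=V+\sqrt{RE}\,\sigma,\quad v_*'=V-\sqrt{RE}\,\sigma,\quad I'=r(1-R)E,\quad I_*'=(1-r)(1-R)E .
\]
With $\mathrm{d}\mu=b(\hat p\cdot\sigma)\,r^\alpha(1-r)^\alpha(1-R)^{2\alpha+1}\sqrt R\md\sigma\md r\md R$ and $\kappa=\int\mathrm{d}\mu$, one defines
\[
Q^+(f,g)(x)=\iint f(x')g(x_*')\Big(\frac{II_*}{I'I_*'}\Big)^{\alpha}E^{\g/2}\md\mu\md x_*,\qquad \nu[g](x)=\kappa\int g(x_*)E^{\g/2}\md x_* .
\]
The measure $(II_*)^\alpha\md\mu\md x\md x_*$ and the energy $E$ are invariant under the exchange of primed and unprimed states \cite{BDLP,DMS,Bern}. This microreversibility gives the weak form
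\begin{equation}\label{weak}
\int Q^+(f,g)\,\chi\md x=\iiint f(x)g(x_*)\chi(x')E^{\g/2}\md\mu\md x\md x_* .
\end{equation}
In particular, $\int Q^+(f,g)\md x=\int f\,\nu[g]\md x$.

For a solution $f$ we write $\nu=\nu[f(t)]$ and $N(s,t)=\int_s^t\nu[f(\tau)]\md\tau$. Duhamel's formula reads
\begin{equation}\label{duhamel}
f(t)=e^{-N(t_0,t)}f(t_0)+\int_{t_0}^te^{-N(s,t)}Q^+(f,f)(s)\md s,\qquad t\ge t_0\geq0 .
\end{equation}

We record three elementary facts. First, by the definition of $E$ and conservation of energy,
\begin{equation}\label{brackets}
1+E\le\la x\ra^2\la x_*\ra^2,\qquad\la x'\ra\le\la x\ra\la x_*\ra .
\end{equation}
Second, computing the volume of the sets $\{E\le\tau\}$ gives, for $\Phi\ge0$,
\begin{equation}\label{volume}
\int\Phi(E)\md x_*\le C\int_0^\infty\Phi(\tau)\tau^{3/2}\md\tau,\qquad\int\Phi(E)\md p\md I\md I_*=C\int_0^\infty\Phi(\tau)\tau^{5/2}\md\tau .
\end{equation}
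Third, if $k>\theta+5/2>0$, these two facts give
$\int E^\theta\la x_*\ra^{-2k}\md x_*\le\la x\ra^{2k}\int E^\theta(1+E)^{-k}\md x_*\le C\la x\ra^{2k}$.
By the Cauchy--Schwarz inequality in $x_*$, it follows that
\begin{equation}\label{CS}
\int|g(x_*)|\,\|E^{\theta/2}f\|_{L^2(\mathrm{d}x)}\md x_*\le C\|f\|_{L^2_k}\|g\|_{L^2_k}\qquad(k>\theta+\tfrac52>0).
\end{equation}

\subsection{Kernel form of the gain operator}

In \eqref{weak} we replace $(\sigma,R,r)$ by $x'=(v',I')$. This Jacobian computation also appears in \cite[Section 2.1]{Bern}, and related kernel forms are used for the linearized operator in \cite{Bern,BST}. Put $z=v'-V=\sqrt{RE}\,\sigma$. Then $\mathrm{d}z=\frac12E^{3/2}\sqrt R\md R\md\sigma$, and $\mathrm{d}I'=(1-R)E\md r$ for fixed $R$. Hence $Q^+(f,g)=\mK(f\otimes g)$, where
\[
\mK F(x')=\iint K\,F(x,x_*)\md x\md x_*
\]
and
\begin{equation}\label{kernel}
K=2\,b(\hat p\cdot\hat z)\,(I'I_*')^\alpha\,E^{\g/2-2\alpha-5/2}\,\one_{I_*'>0},\qquad I_*'=E-|z|^2-I'.
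\end{equation}
Where $K\neq0$ we have $p\cdot z\ge0$ and $|p|^2,|z|^2\le E$. So the vector $y=v'-v_*=p+z$ satisfies
\begin{equation}\label{support}
\max\{|p|,|z|\}\le|y|\le2\sqrt E .
\end{equation}
If $\alpha>-1/2$, scaling gives $\|K\|_{L^2(\mathrm{d}x')}=C\|b\|_{L^2}E^{\g/2-5/4}$, and Minkowski's inequality yields
\begin{equation}\label{L1L2}
\|\mK F\|_{L^2}\le C\|b\|_{L^2}\|E^{\g/2-5/4}F\|_{L^1(X\times X)} .
\end{equation}

\subsection{An $L^2$ estimate for integrable angular kernels}

Every derivative of $K$ that we need will be controlled by the kernel
\[
K^\sharp=K\,\frac{E}{I_*'}\,\frac{\sqrt E}{|z|}\ \ge\ K .
\]
Let $\mK^\sharp$ be the operator with this kernel. The next lemma plays the role of the estimate for the averaging operator in \cite{AC-Lp}.

\begin{lemma}\label{lem:schur}
Let $\alpha>0$, $b\in L^1$ and $\beta>-\alpha-1/2$. Then
\[
\|I'^\beta\,\mK^\sharp F\|_{L^2(\mathrm{d}x')}\le C\|b\|_{L^1}\int\|E^{\g/2+\beta}F(\cdot,x_*)\|_{L^2(\mathrm{d}x)}\md x_* .
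\]
\end{lemma}

\begin{proof}
Write $I'^\beta K^\sharp=2E^{\g/2+\beta}\,\vartheta L$, where
\[
L=b(\hat p\cdot\hat z)\,(I_*')^{\alpha-1}E^{-\alpha-3/2}\,\one_{I'_*>0},\qquad\vartheta=\Big(\frac{I'}E\Big)^{\alpha+\beta}\frac{\sqrt E}{|z|}.
\]
By Minkowski's inequality we may fix $x_*$. Since $|\int\vartheta L\phi\md x|^2\le\int L\md x\int\vartheta^2L|\phi|^2\md x$ for any $\phi(x)$, it suffices to bound both $\int\vartheta^2L\md x'$ and $\int L\md x$ by $C\|b\|_{L^1}$.

For the first integral, the substitution $|z|=\rho\sqrt E$, $I'=\tau E$ gives
\[
\int\vartheta^2L\md x'=\|b\|_{L^1}\int_0^1\!\int_0^{1-\rho^2}\tau^{2\alpha+2\beta}(1-\rho^2-\tau)^{\alpha-1}\md\tau\md\rho .
\]
This is finite because $2\alpha+2\beta>-1$ and $\alpha>0$.

In the second integral, $y$ is fixed and we use $(p,I_*')$ as variables, so $\mathrm{d}x=8\md p\md I_*'$. By \eqref{support} we have $5E\ge I_*'+|y|^2$. Hence
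\[
\int L\md x\le C\,B(y)\int_0^\infty\frac{\tau^{\alpha-1}\md\tau}{(\tau+|y|^2)^{\alpha+3/2}}=C\,\frac{B(y)}{|y|^3},\qquad B(y):=\int_{\R^3}b\Big(\hat p\cdot\frac{y-p}{|y-p|}\Big)\md p .
\]
By rotation and scaling, $B(y)=B_0|y|^3$ for some $B_0\in[0,\infty]$. Integrating over $|y|\le1$ and using the first inequality in \eqref{support}, we get
\[
\frac{2\pi}3B_0\le\int_{|p|\le1}\int_{|z|\le1}b(\hat p\cdot\hat z)\md z\md p=\frac{4\pi}9\|b\|_{L^1}.\qedhere
\]
\end{proof}

\section{Commutator formulas}

We begin with the lower bound \eqref{lower}. Deriving such a bound from a higher moment is a known device; see \cite[Lemma 2.1]{AGT}.

\begin{lemma}[Lower bound for $\nu$]\label{lem:lower}
Every solution satisfies \eqref{lower} for some $\mA>0$.
\end{lemma}

\begin{proof}
If $\g=0$, then $\nu=\kappa\|f_0\|_{L^1}$. Let $\g>0$, and let $g\in L^1_4$ be nonnegative and nonzero, with mean velocity $\bar v$. Then
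\[
\int g(x_*)E\md x_*=\|g\|_{L^1}\big(\tfrac14|v-\bar v|^2+I\big)+\int g(x_*)\big(\tfrac14|v_*-\bar v|^2+I_*\big)\md x_*\ge c\la x\ra^2,
\]
where $c>0$ depends only on the mass, momentum and energy of $g$. By H\"older's inequality with $\theta=2/(4-\g)$, and by \eqref{brackets},
\[
c\la x\ra^2\le\Big(\int g(x_*)E^{\g/2}\md x_*\Big)^\theta\big(\|g\|_{L^1_4}\la x\ra^4\big)^{1-\theta}.
\]
Since $4\theta-2=\theta\g$, this gives $\nu[g]\ge c'\la x\ra^\g$.

For $t\ge1$ we take $g=f(t)$ and use \eqref{mom}. For $t\le1$, formula \eqref{duhamel} and the bound $\nu\le C\la x\ra^\g$ show that $f(t)\ge f_0e^{-C\la\cdot\ra^\g}$, and we take $g$ to be this fixed function.
\end{proof}

\begin{proposition}[Loss term]\label{prop:loss}
If a solution is bounded in $L^2$ uniformly in time, then $|D\nu|\le C\nu$.
\end{proposition}

\begin{proof}
Since $|\nabla_vE|\le E^{1/2}$ and $I^\delta\partial_IE\le E^\delta$, we have $|DE^{\g/2}|\le E^{\g/2}+E^{-1}\one_{E\le1}$. By \eqref{volume}, the last function is bounded in $L^2(\mathrm{d}x_*)$, uniformly in $x$. So $|D\nu|\le\nu+C\|f\|_{L^2}$, and $\nu\ge\mA$ finishes the proof.
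\end{proof}

\begin{proposition}[Gain term]\label{prop:gain}
Let $\alpha>0$, $b\in L^1$ and $k>\g+3/2$. If $f,g\in L^2_k$, $\nabla_vf\in L^2_{\g/2}$ and $g\in L^1_{\g/2}$, then
\[
\|\nabla_vQ^+(f,g)\|_{L^2_{-\g/2}}\le C\|b\|_{L^1}\Big(\|\nabla_vf\|_{L^2_{\g/2}}\|g\|_{L^1_{\g/2}}+\|f\|_{L^2_k}\|g\|_{L^2_k}\Big).
\]
\end{proposition}

\begin{proof}
We have $\la x'\ra^{-\g/2}\le I'^{-\g/4}$. So Lemma \ref{lem:schur} with $\beta=-\g/4\ge-1/2$, together with \eqref{brackets}, gives
\begin{equation}\label{young}
\|Q^+(f,g)\|_{L^2_{-\g/2}}\le C\|b\|_{L^1}\|f\|_{L^2_{\g/2}}\|g\|_{L^1_{\g/2}} .
\end{equation}
By density we may therefore assume that $f\in C_c^\infty(X)$. We claim that
\begin{equation}\label{comm}
|\nabla_vQ^+(f,g)|\le2\,Q^+(|\nabla_vf|,|g|)+C\,\mK^\sharp\big(E^{-1/2}|f\otimes g|\big).
\end{equation}
The proposition follows from \eqref{comm}. For the first term we use \eqref{young}. For the second we use Lemma \ref{lem:schur} with $\beta=0$, and then \eqref{CS} with $\theta=\g-1$.

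To prove \eqref{comm}, fix $x_*$ and write $K=K(p,z)$, omitting the arguments $I,I_*,I'$. Put
\[
\phi(p,I)=8f(v_*+2p,I),\qquad T(y,I')=\iint\phi(p,I)\,K(p,y-p)\md p\md I,
\]
so that $Q^+(f,g)(x')=\int g(x_*)\,T(v'-v_*,I')\md x_*$. The kernel is unchanged when $p$ and $z$ are rotated together. Thus, for every rotation $O$ and every $\lambda>0$,
\begin{equation}\label{similarity}
T(\lambda Oy,I')=\lambda^3\iint\phi(\lambda Op,I)\,K(\lambda p,\lambda z)\md p\md I,\qquad z=y-p .
\end{equation}
The dilation does not affect the factor $b(\hat p\cdot\hat z)$. Since $\alpha>0$, the function $\lambda\mapsto K(\lambda p,\lambda z)$ is therefore locally absolutely continuous. Its derivative at $\lambda=1$ is
\[
\dot K=K\Big(2\alpha\,\frac{|p|^2-|z|^2}{I_*'}+(\g-4\alpha-5)\frac{|p|^2}E\Big),\qquad\text{so}\qquad|3K+\dot K|\le CK\frac E{I_*'} .
\]
The last bound is integrable in $x'$, with integral $C\|b\|_{L^1}E^{\g/2}$. We may thus differentiate \eqref{similarity} in $\lambda$ and in $O$ at the identity, in the sense of distributions, and we obtain
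\[
y\cdot\nabla_yT=\iint\big[(p\cdot\nabla_p\phi)K+\phi\,(3K+\dot K)\big]\md p\md I,\qquad y\times\nabla_yT=\iint(p\times\nabla_p\phi)K\md p\md I .
\]
These two expressions determine $\nabla_yT$ for $y\neq0$. We apply the identity $|y\cdot a|^2+|y\times a|^2=|y|^2|a|^2$ on the left, the same identity with $p$ in place of $y$ on the right, and then \eqref{support}. This gives
\[
|\nabla_yT|\le\iint\Big[\frac{|p|}{|y|}|\nabla_p\phi|\,K+C|\phi|\frac{KE}{|y|\,I_*'}\Big]\md p\md I\le\iint\Big[|\nabla_p\phi|\,K+C|\phi|E^{-1/2}K^\sharp\Big]\md p\md I .
\]
The right-hand side is integrable, and almost every line parallel to a coordinate axis misses $y=0$. So the bound holds for the weak gradient on all of $\R^3$. Integrating it against $|g(x_*)|\md x_*$ proves \eqref{comm}.
\end{proof}

\section{Smoothing by the gain operator: proof of Theorem \ref{th:smooth}}

\subsection{The velocity variable}

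By \eqref{brackets}, the two estimates in Part 1 are the case $F=f\otimes g$ of the following proposition.

\begin{proposition}\label{prop:smooth}
Let $s=1$ and $\alpha>-1/2$, or let $s=3/2$ and $\alpha\ge0$. Let $b\in L^2$, $k>\g+5/2-s$ and $E^{\g/2}F\in L^1(X\times X)$. Then
\[
\|\mK F\|_{\dot H^s_v}\le C\|b\|_{L^2}\|(1+E)^{k/2}F\|_{L^2(X\times X)} .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: The profile.} For $\omega\in\Sp$ put
\[
h_\omega(z)=b(\omega\cdot\hat z)(1-|z|^2)^\alpha\,\one_{|z|<1}.
\]
Since $\alpha>-1/2$, we have $\|h_\omega\|_{L^2}=C\|b\|_{L^2}$. The value $\mF h_\omega(\xi)$ depends only on $|\xi|$ and $\omega\cdot\xi$. Hence, with $h=h_{\omega_0}$ for any fixed $\omega_0$,
\[
M(|\xi|):=\int_{\Sp}|\mF h_\omega(\xi)|^2\md\omega=\int_{\Sp}\big|\mF h(|\xi|\omega)\big|^2\md\omega .
\]
The function $M$ is smooth and vanishes at infinity, because $h$ is integrable and supported in the unit ball. Plancherel's theorem gives
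\begin{gather}
\int_0^\infty\lambda^2M(\lambda)\md\lambda=\|\mF h\|_{L^2}^2=C\|b\|_{L^2}^2,\label{M1}\\
\lambda^2M(\lambda)\le\int_\lambda^\infty\tau^2|M'(\tau)|\md\tau\le2\|\mF h\|_{L^2}\|\nabla\mF h\|_{L^2}\le C\|b\|_{L^2}^2 .\label{M2}
\end{gather}

\emph{Step 2: The kernel.} Let $0<I'<E$ and $\rho=\sqrt{E-I'}$. Then \eqref{kernel} reads
\[
K=2E^{\g/2-2\alpha-5/2}\,I'^\alpha\rho^{2\alpha}\,h_{\hat p}(z/\rho).
\]
Taking the Fourier transform in $z$, with $E$ fixed, we find
\begin{equation}\label{K decay}
\int_{\Sp}\int_0^E|\mF K(\xi)|^2\md I'\md\hat p=4E^{\g-4\alpha-5}\int_0^EI'^{2\alpha}\rho^{4\alpha+6}M(\rho|\xi|)\md I'\le C\|b\|_{L^2}^2\,\frac{E^{\g-1-s}}{|\xi|^{2s}} .
\end{equation}
For $s=1$, the inequality follows from \eqref{M2}, from $\rho^2\le E$ and from $2\alpha>-1$. For $s=3/2$, we change variables with $|\mathrm{d}I'|=2\rho\md\rho$, bound $I'^{2\alpha}\rho^{4\alpha+5}$ by $E^{4\alpha+5/2}$, and use \eqref{M1}.

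\emph{Step 3: The operator.} Regard $F$ as a function of $V$ and $P=(p,I,I_*)$, so that $\mathrm{d}x\md x_*=8\md V\md P$. The kernel depends on $V$ only through $z=v'-V$, so $\mK$ is a convolution in $V$:
\[
\mF(\mK F)(\xi,I')=8\int\mF F(\xi,P)\,\mF K(\xi)\md P .
\]
We apply the Cauchy--Schwarz inequality in $P$ and integrate in $I'$. Since $E$ does not depend on $\hat p$, estimate \eqref{K decay} gives
\[
|\xi|^{2s}\int_0^\infty|\mF(\mK F)(\xi,I')|^2\md I'\le C\|b\|_{L^2}^2\int\frac{E^{\g-1-s}}{(1+E)^k}\md P\int|\mF F(\xi,P)|^2(1+E)^k\md P .
\]
The first integral on the right is finite, by \eqref{volume} and $k>\g+5/2-s$. We conclude by integrating in $\xi$ and using Plancherel's theorem.
\end{proof}

It remains to show that \eqref{smooth v} fails for $-1<\alpha\le-1/2$. Let $f$ be the indicator function of $\{|v|\le1,\ 1\le I\le2\}$. Then $2\le E\le5$ on the support of $f\otimes f$, and $Q^+(f,f)$ vanishes for $|v'|\ge4$. By \eqref{kernel}, $\int Q^+(f,f)(v',I')\md v'\ge cI'^\alpha$ for $0<I'<1$, with $c>0$. Poincar\'e's inequality gives $\|\nabla_vQ^+(f,f)(\cdot,I')\|_{L^2(\R^3)}\ge c'I'^\alpha$, which is not square integrable on $(0,1)$. This completes the proof of Part 1.

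\subsection{The internal energy variable}

Since $\alpha>0$, the kernel \eqref{kernel} is absolutely continuous in $I'$, and
\[
|\partial_{I'}K|=\alpha K\Big|\frac1{I'}-\frac1{I_*'}\Big|\le\frac{\alpha KE}{I'I_*'}\le\frac{\alpha K^\sharp}{I'} .
\]
Lemma \ref{lem:schur} applies with $\beta=\delta-1$, because $\delta>1/2-\alpha$. It gives
\begin{equation}\label{dI}
\|I^\delta\partial_IQ^+(f,g)\|_{L^2}\le C\|b\|_{L^1}\int|g(x_*)|\,\|E^{\g/2+\delta-1}f\|_{L^2(\mathrm{d}x)}\md x_* .
\end{equation}
Now \eqref{CS} with $\theta=\g+2\delta-2$ yields \eqref{smooth I}. The same bounds show that $\mK^\sharp|f\otimes g|$ is locally integrable. So $Q^+(f,g)$ is well defined, and Fubini's theorem justifies the differentiation under the integral sign. \qed

\section{Application to the equation: proof of Theorem \ref{th:prop}}

We use a monotone approximation of a given solution $f$. Let $b=b_1+b_2$ with $b_1,b_2\ge0$, and let $Q_1^+,Q_2^+$ be the corresponding gain operators. Starting from $u_0=0$, define $u_{n+1}$ by Duhamel's formula for the linear problem
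\begin{equation}\label{iteration}
\partial_tu_{n+1}+\nu u_{n+1}=Q_1^+(u_n,f)+Q_2^+(f,f),\qquad u_{n+1}(0)=f_0 .
\end{equation}

\begin{lemma}\label{lem:iter}
We have $0\le u_n\le f$, and $u_n(t)\to f(t)$ in $L^1$ for every $t\geq0$.
\end{lemma}

\begin{proof}
The differences $w_n=f-u_n$ solve $\partial_tw_{n+1}+\nu w_{n+1}=Q_1^+(w_n,f)$ with $w_{n+1}(0)=0$. By induction, $u_n\ge0$ and $w_n\ge0$. Integrating the equation and using $b_1\le b$, we get
\[
\|w_{n+1}(t)\|_{L^1}+\int_0^t\|\nu w_{n+1}\|_{L^1}\md s\le\int_0^t\|\nu w_n\|_{L^1}\md s .
\]
Summing over $n$ gives $\sum_{n\ge1}\|w_n(t)\|_{L^1}\le\int_0^t\|\nu f\|_{L^1}\md s<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prop}]
Take $b_1=b\,\one_{b>\Lambda}$. Then $b_2\in L^2$, and $\|b_1\|_{L^1}\to0$ as $\Lambda\to\infty$. Put
\[
Z_n=\|Du_n\|_{L^2_{\g/2}}^2,\qquad G_n=DQ_1^+(u_n,f)+DQ_2^+(f,f)-u_{n+1}D\nu .
\]
Suppose that $Z_n$ is locally integrable in time, which is true for $n=0$. By Lemma \ref{lem:iter}, all the $u_j$ are bounded in $L^2_k$ by the norm of $f$. We estimate the first term of $G_n$ by Proposition \ref{prop:gain} if $D=\nabla_v$, and by \eqref{smooth I} otherwise. We estimate the second term by Theorem \ref{th:smooth}, and the third by Proposition \ref{prop:loss} and $\nu\le C\la x\ra^\g$. The result is
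\[
\|G_n\|_{L^2_{-\g/2}}\le C\|b_1\|_{L^1}\|f_0\|_{L^1_2}Z_n^{1/2}+C_\Lambda,
\]
with $C$ independent of $\Lambda$. We fix $\Lambda$ so large that, for a constant $C_0$ independent of $n$ and $t$,
\[
\mA^{-1}\|G_n\|_{L^2_{-\g/2}}^2\le\tfrac{\mA}2Z_n+C_0 .
\]

By Proposition \ref{prop:loss}, the factors $e^{-N(s,t)}$ are locally Lipschitz in $x$. We may therefore differentiate Duhamel's formula for \eqref{iteration}. This shows that $\partial_tDu_{n+1}+\nu Du_{n+1}=G_n$, with initial value $Df_0$. Hence, for almost every $x$,
\[
\partial_t|Du_{n+1}|^2+\nu|Du_{n+1}|^2\le|G_n|^2/\nu .
\]
We multiply by $e^{\mA t/2}$, use \eqref{lower}, and integrate in $t$ and then in $x$:
\[
e^{\mA t/2}\|Du_{n+1}(t)\|_{L^2}^2+\frac\mA2\int_0^te^{\mA s/2}Z_{n+1}\md s\le\|Df_0\|_{L^2}^2+\frac\mA2\int_0^te^{\mA s/2}Z_n\md s+\frac{2C_0}\mA\big(e^{\mA t/2}-1\big).
\]
Thus $Z_{n+1}$ is locally integrable, and by induction the inequality holds for all $n$. When we sum over $n$, the integrals telescope, and we obtain
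\[
\frac1n\sum_{j=1}^n\|Du_j(t)\|_{L^2}^2\le e^{-\mA t/2}\|Df_0\|_{L^2}^2+\big(1-e^{-\mA t/2}\big)\frac{2C_0}\mA .
\]
So $\liminf_n\|Du_n(t)\|_{L^2}^2\le\max\{\|Df_0\|_{L^2}^2,2C_0/\mA\}$. Since $u_n(t)\to f(t)$ in $L^1$, the theorem follows by weak lower semicontinuity.
\end{proof}

\section{Decomposition of solutions: proof of Theorem \ref{th:dec}}

The next lemma contains all the $L^2$ theory that we need.

\begin{lemma}\label{lem:int}
Let $\alpha>0$, $b\in L^2$, $k\ge0$ and $0<\eta\le1$. For $u,g\ge0$,
\[
\|Q^+(u,g)\|_{L^2_k}\le C\|b\|_{L^2}\Big(\eta^{\g/2}\|u\|_{L^2}\|g\one_{I\le\eta}\|_{L^1_k}+\eta^{\g/2-5/4}\|u\|_{L^1_k}\|g\|_{L^1_k}\Big).
\]
\end{lemma}

\begin{proof}
Where $E\le\eta$, we have $I_*\le\eta$, and $\la x'\ra\le C\la x_*\ra$ by \eqref{support} and $I'\le E$. Lemma \ref{lem:schur} with $\beta=0$ bounds this contribution by the first term. Where $E>\eta$, estimates \eqref{brackets} and \eqref{L1L2} give the second term.
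\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dec}]
Let $f_R$ and $f_S$ be the first and second terms in \eqref{duhamel}. Both are nonnegative, and the bound on $f_R$ follows from $\nu\ge\mA$.

\emph{Step 1: $f$ is bounded in $L^2$.} We have
\begin{equation}\label{small}
\lim_{\eta\to0}\ \eta^{\g/2}\sup_{t\ge0}\|f(t)\one_{I\le\eta}\|_{L^1}=0 .
\end{equation}
This follows from conservation of mass if $\g>0$, and it is Lemma \ref{lem:entropy} if $\g=0$. Consider the iteration \eqref{iteration} with $b_1=b$. Duhamel's formula and Lemma \ref{lem:int}, with $k=0$ and $\eta$ small, give
\[
\sup_t\|u_{n+1}\|_{L^2}\le\|f_0\|_{L^2}+\mA^{-1}\sup_t\|Q^+(u_n,f)\|_{L^2}\le\tfrac12\sup_t\|u_n\|_{L^2}+C .
\]
So $\sup_t\|u_n\|_{L^2}\le2C$ for all $n$. By Lemma \ref{lem:iter} and Fatou's lemma, the same bound holds for $f$.

\emph{Step 2: The source term is smooth.} We show that
\begin{equation}\label{source}
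\sup_{t\ge t_0}\Big(\|Q^+(f,f)\|_{L^2}+\|DQ^+(f,f)\|_{L^2}\Big)<\infty .
\end{equation}
The first term is bounded by Step 1 and Lemma \ref{lem:int}. If $\g=0$, the second is bounded by Step 1 and Lemma \ref{lem:maxwell}, for any $t_0\ge0$.

Let $\g>0$. Take $k$ as in the hypothesis in case (b), and $k=\g+2$ in case (a). In both cases $f$ is bounded in $L^1_k$ for $t\ge t_0/2$, by \eqref{mom} or by the conservation laws. Lemma \ref{lem:int} with $\eta=1$ shows that $Q^+(f,f)$ is bounded in $L^2_k$ for these times. Duhamel's formula from time $t_0/2$ then gives
\[
\sup_{t\ge t_0}\|f(t)\|_{L^2_k}\le\big\|e^{-\mA t_0\la\cdot\ra^\g/2}f(t_0/2)\big\|_{L^2_k}+C .
\]
The right-hand side is finite, by Step 1 in case (a) and by hypothesis in case (b). Theorem \ref{th:smooth} now yields \eqref{source}.

\emph{Step 3: Differentiating $f_S$.} By Step 1 and Proposition \ref{prop:loss}, we have $|De^{-N}|\le CNe^{-N}\le Ce^{-N/2}$. Since $N(s,t)\ge\mA(t-s)$, it follows that
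\[
\|Df_S(t)\|_{L^2}\le C\int_{t_0}^te^{-\mA(t-s)/2}\Big(\|Q^+(f,f)(s)\|_{L^2}+\|DQ^+(f,f)(s)\|_{L^2}\Big)\md s .
\]
By \eqref{source}, this is bounded uniformly in $t$, for both choices of $D$.
\end{proof}

\appendix

\section{The case $\g=0$ of the decomposition theorem}\label{sec:maxwell}

Throughout this appendix $\g=0$, $\alpha>0$ and $b\in L^2$. No moments are generated in this case, so we need a smoothing estimate without weights. As for monatomic Maxwell molecules \cite{AGT}, we also need the entropy to obtain \eqref{small}.

\begin{lemma}\label{lem:maxwell}
For $f\in L^1\cap L^2$ we have $\|DQ^+(f,f)\|_{L^2}\le C\|b\|_{L^2}(\|f\|_{L^1}+\|f\|_{L^2})^2$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\|b\|_{L^2}=\|f\|_{L^1}+\|f\|_{L^2}=1$.

Let $D=I^\delta\partial_I$, and split the right-hand side of \eqref{dI} at $E=1$. The part $E>1$ contributes at most $C\|f\|_{L^1}\|f\|_{L^2}$, since $\delta\le1$. The part $E\le1$ contributes at most $C\|f\|_{L^2}^2$, by the Cauchy--Schwarz inequality in $x_*$ and \eqref{volume}.

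Let $D=\nabla_v$. Put $F_0=(f\otimes f)\one_{E\le1}$ and $F_j=(f\otimes f)\one_{2^{j-1}<E\le2^j}$ for $j\ge1$. Proposition \ref{prop:smooth} with $s=1$ gives $\|\mK F_0\|_{\dot H^1_v}\le C$. For $j\ge1$, we use \eqref{L1L2} and Proposition \ref{prop:smooth} with $s=3/2$ and $k=9/8$. By H\"older's inequality in Fourier variables,
\[
\|\mK F_j\|_{\dot H^1_v}\le\|\mK F_j\|_{L^2}^{1/3}\|\mK F_j\|_{\dot H^{3/2}_v}^{2/3}\le C\big(2^{-5j/4}\big)^{1/3}\big(2^{9j/16}\big)^{2/3}=C\,2^{-j/24}.
\]
This is summable in $j$.
\end{proof}

\begin{lemma}\label{lem:entropy}
If $f$ is a solution with $f_0\in L^1_2\cap L^2$, then $\sup_t\|f(t)\one_{I\le\eta}\|_{L^1}\to0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
This is the classical entropy argument, which we include for completeness. After rescaling we have $\|f_0\|_{L^1}=\kappa=1$, so $\partial_tf=Q^+(f,f)-f$. Let $\mM=c\,I^\alpha e^{-\la x\ra^2}$ have mass one. For a probability density $g$, Gibbs' variational principle states that
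\begin{equation}\label{gibbs}
H(g):=\int g\log\frac g\mM\md x=\sup_{\varphi\text{ bounded}}\Big\{\int g\varphi\md x-\log\int\mM e^\varphi\md x\Big\}.
\end{equation}
In particular, $H$ is convex and lower semicontinuous in $L^1$.

We have $H(f_0)<\infty$. Indeed, $f_0\log f_0\le f_0^2$, and $\log(1/I)\le\la x\ra^2$ outside the set $\{I<e^{-\la x\ra^2}\}$, on which $\log(1/I)$ is square integrable.

Next, we show that $H(Q^+(g,g))\le H(g)$. The substitution $(x,x_*,\sigma,r)\mapsto(x_*,x,-\sigma,1-r)$ exchanges $x'$ and $x_*'$. Using this symmetry in \eqref{weak}, and then Gibbs' principle on $X\times X$ and Jensen's inequality for $\mu$, we get
\begin{align*}
2\int Q^+(g,g)\varphi\md x&=\iiint g(x)g(x_*)\big(\varphi(x')+\varphi(x_*')\big)\md\mu\md x\md x_*\\
&\le2H(g)+\log\iiint\mM(x)\mM(x_*)\,e^{\varphi(x')+\varphi(x_*')}\md\mu\md x\md x_* .
\end{align*}
By microreversibility and conservation of energy, the last term equals $2\log\int\mM e^\varphi\md x$. The claim follows from \eqref{gibbs}.

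The Picard iterates
\[
f^{(0)}=f_0,\qquad f^{(n+1)}(t)=e^{-t}f_0+\int_0^te^{s-t}Q^+(f^{(n)},f^{(n)})(s)\md s
\]
are probability densities and converge to $f(t)$ in $L^1$. By convexity and induction, they satisfy $H\le H(f_0)$. Hence $H(f(t))\le H(f_0)$. Finally, take $\varphi=\lambda\one_{I\le\eta}$ in \eqref{gibbs}, with $\lambda=-\log\|\mM\one_{I\le\eta}\|_{L^1}$. This gives
\[
\lambda\,\|f(t)\one_{I\le\eta}\|_{L^1}\le H(f_0)+\log2,
\]
and $\lambda\to\infty$ as $\eta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC-Lp}
R.~Alonso and M.~\v{C}oli\'c.
Integrability propagation for a Boltzmann system describing polyatomic gas mixtures.
\emph{SIAM J. Math. Anal.}, 56(1):1459--1494, 2024.

\bibitem{AC-rev}
R.~Alonso and M.~\v{C}oli\'c.
Boltzmann framework for polyatomic gases: review on well-posedness, higher integrability and physical relevance.
arXiv:2502.20308, 2025.

\bibitem{AC}
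R.~Alonso and M.~\v{C}oli\'c.
Regularity theory for the space homogeneous polyatomic Boltzmann flow.
arXiv:2510.10523, 2025.

\bibitem{ACG}
R.~Alonso, M.~\v{C}oli\'c, and I.~M. Gamba.
The Cauchy problem for Boltzmann bi-linear systems: the mixing of monatomic and polyatomic gases.
\emph{J. Stat. Phys.}, 191(9), 2024.

\bibitem{AGT}
R.~Alonso, I.~M. Gamba, and M.~Taskovi\'c.
Exponentially-tailed regularity and time asymptotic for the homogeneous Boltzmann equation.
arXiv:1711.06596.

\bibitem{Bern}
N.~Bernhoff.
Linearized Boltzmann collision operator: II. Polyatomic molecules modeled by a continuous internal energy variable.
\emph{Kinet. Relat. Models}, 16(6):828--849, 2023.

\bibitem{Bob}
A.~V. Bobylev.
Exact solutions of the nonlinear Boltzmann equation and the theory of relaxation of a Maxwellian gas.
\emph{Theor. Math. Phys.}, 60(2):820--841, 1984.

\bibitem{BL}
C.~Borgnakke and P.~S. Larsen.
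Statistical collision model for Monte Carlo simulation of polyatomic gas mixture.
\emph{J. Comput. Phys.}, 18(4):405--420, 1975.

\bibitem{BD}
F.~Bouchut and L.~Desvillettes.
A proof of the smoothing properties of the positive part of Boltzmann's kernel.
\emph{Rev. Mat. Iberoamericana}, 14(1):47--61, 1998.

\bibitem{BDLP}
J.-F. Bourgat, L.~Desvillettes, P.~Le~Tallec, and B.~Perthame.
Microreversible collisions for polyatomic gases and Boltzmann's theorem.
\emph{European J. Mech. B Fluids}, 13(2):237--254, 1994.

\bibitem{BST}
S.~Brull, M.~Shahine, and P.~Thieullen.
Fredholm property of the linearized Boltzmann operator for a polyatomic single gas model.
\emph{Kinet. Relat. Models}, 17(2):234--252, 2024.

\bibitem{DMS}
L.~Desvillettes, R.~Monaco, and F.~Salvarani.
A kinetic model allowing to obtain the energy law of polytropic gases in the presence of chemical reactions.
\emph{Eur. J. Mech. B Fluids}, 24(2):219--236, 2005.

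\bibitem{GP}
I.~M. Gamba and M.~Pavi\'c-\v{C}oli\'c.
On the Cauchy problem for Boltzmann equation modeling a polyatomic gas.
\emph{J. Math. Phys.}, 64:013303, 2023.

\bibitem{J}
J.-C. Jiang.
Sharp regularizing estimates for the gain term of the Boltzmann collision operator.
arXiv:1810.12539, 2018.

\bibitem{L}
P.-L. Lions.
Compactness in Boltzmann's equation via Fourier integral operators and applications. I, II.
\emph{J. Math. Kyoto Univ.}, 34(2):391--427 and 429--461, 1994.

\bibitem{Lu}
X.~Lu.
A direct method for the regularity of the gain term in the Boltzmann equation.
\emph{J. Math. Anal. Appl.}, 228(2):409--435, 1998.

\bibitem{MV}
C.~Mouhot and C.~Villani.
Regularity theory for the spatially homogeneous Boltzmann equation with cut-off.
\emph{Arch. Ration. Mech. Anal.}, 173(2):169--212, 2004.

\bibitem{V}
C.~Villani.
A review of mathematical topics in collisional kinetic theory.
In \emph{Handbook of Mathematical Fluid Dynamics}, volume~1, pages 71--305. North-Holland, 2002.

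\bibitem{W}
B.~Wennberg.
Regularity in the Boltzmann equation and the Radon transform.
\emph{Comm. Partial Differential Equations}, 19(11--12):2057--2074, 1994.

\end{thebibliography}

\end{document}
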